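\documentclass[12pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\eu}{\mathrm{e}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\gap}{\mathsf{gap}}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}{Remark}

\begin{document}

\title{Interference as Noise without Time Sharing:\\ A Constant Gap for Two Users, but Not for Three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper proves that Treating Interference as Noise without Time Sharing (TINnoTS) comes within $1.81$~bits per user of the whole capacity region of every real scalar two-user Gaussian Interference Channel (G-IC). Dytso, Tuninetti and Devroye obtained a gap of order $\log\log\mathsf{SNR}$, outside an outage set of channel gains and with some asymmetric channels left open. All three restrictions are removed here. The gap is at most $3.01$~bits for every complex scalar channel, whatever its phases. For multi-antenna channels it is bounded in terms of the number of receive antennas alone.

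The statement cannot be extended to more users. There are real three-user channels on which TINnoTS loses $\Omega(\sqrt{\log\mathsf{SNR}})$ bits for every choice of input distributions. The loss persists when each gain is varied by a factor of two, so it cannot be confined to a small outage set. Its proof rests on an entropy inequality for sums of dilates.
\end{abstract}

\section{Introduction}
Let $\F$ be $\mathbb{R}$ or $\mathbb{C}$. One use of the memoryless two-user G-IC is described by
\begin{equation}
Y_i=H_{i1}X_1+H_{i2}X_2+Z_i,\qquad i\in\{1,2\},
\end{equation}
where $Z_i\in\F^{m_i}$ is Gaussian with identity covariance and each transmitter has unit average total power. The matrices $H_{ik}$ are constant and known everywhere. In the scalar case we write $h_{ik}$. The capacity region $\mathcal{C}$ is defined as in~\cite{EGK}.

With i.i.d.\ codebooks and single-user decoders one achieves
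\begin{equation}
\mathcal{R}^{\rm TINnoTS}=\bigcup_{P_{X_1}P_{X_2}:\ \E\|X_i\|^2\le1}\big\{0\le R_i\le I(X_i;Y_i),\ i\in\{1,2\}\big\}.
\end{equation}
Time sharing enlarges this set to its convex hull $\mathcal{R}^{\rm TIN+TS}\subseteq\mathcal{C}$. We say that TINnoTS is \emph{within $(\gap_1,\gap_2)$} of capacity if, for each $(R_1,R_2)\in\mathcal{C}$, one admissible product distribution gives $I(X_i;Y_i)\ge R_i-\gap_i$ for both users. The same definitions apply to three users. We ask when the gap can be bounded uniformly over the channel gains.

\subsection{Past Work}
The Han--Kobayashi scheme~\cite{HK}, in which each receiver decodes part of the interference, is within $1/2$~bit of capacity on the real scalar channel~\cite{ETW}. Multi-antenna versions are in~\cite{TT,KV}. Gaussian inputs treated as noise are approximately optimal when the interference is very weak~\cite{ETW,Geng}.

Our starting point is the work of Dytso, Tuninetti and Devroye~\cite{DTD}, who evaluated TINnoTS with \emph{mixed inputs}, that is, sums of a discrete and a Gaussian variable. Their main theorem concerns the real symmetric channel with $h_{ii}^2=\mathsf{S}$ and $h_{12}^2=h_{21}^2=\mathsf{I}$. It gives constant gaps of $1/2$, $3.79$ and $1.25$~bits in three regimes. In the other two it gives a gap $O(\log(\ln\min(\mathsf{S},\mathsf{I})/\gamma))$ outside an outage set of measure $\gamma$. They extended this to some, but not all, asymmetric channels. They asked whether the log-log term and the outage set are necessary, and raised the case of more than two users. They also noted an indirect argument through the linear deterministic model~\cite{EGK,BT}, for which they quote a gap of $18.6$~bits on the real scalar channel.

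The closest later result known to us is due to Qiu, Huang and Yuan~\cite{QHY}, who built on~\cite{Li}. They obtained a constant gap for all real scalar channels with discrete inputs. Their schemes target a discrete set of rate points, and time sharing supplies the rest of the region; see also the discussion in~\cite{SQ}. Their theorem is thus about $\mathcal{R}^{\rm TIN+TS}$. For complex channels their gap depends on a minimum distance, which is shown to be nonzero for almost all phases.

For any number of users, single-letter inputs attain the degrees of freedom of a fixed channel matrix~\cite{WSV}. This does not decide whether the gap is bounded.

\subsection{Contributions and Paper Outline}
\begin{enumerate}
\item Section~\ref{sec:tools} develops the tools. Proposition~\ref{prop:pair} gives one pair of discrete inputs that works at both receivers for all gains. Proposition~\ref{prop:dilate} is an entropy inequality for sums of dilates.
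\item Section~\ref{sec:bounds} writes an inner and an outer bound in the same parameters, so that no division into regimes is needed.
\item In Section~\ref{sec:scalar}, Theorem~\ref{thm:main} gives gaps of $1.81$~bits for all real and $3.01$~bits for all complex scalar channels.
\item In Section~\ref{sec:mimo}, Theorem~\ref{thm:mimo} gives a constant gap for all multi-antenna channels.
\item In Section~\ref{sec:three}, Theorem~\ref{thm:three} rules out both a constant and a log-log gap for three users. It also shows that time sharing can be worth an unbounded number of bits.
\end{enumerate}
Section~\ref{sec:concl} lists what remains open. Two proofs are deferred to the appendices.

\subsection{Notation}
\begin{itemize}
\item Information is measured in nats unless bits are specified. We write $[x]^+=\max(x,0)$ and $\ln^+x=[\ln x]^+$.
\item In two-user statements, $j$ denotes the user other than $i$.
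\item For $\F=\mathbb{R}$ we put $f=1$ and $\OO=\mathbb{Z}$. For $\F=\mathbb{C}$ we put $f=2$ and $\OO=\mathbb{Z}[\mathrm{i}]$, and Gaussian vectors are circularly symmetric.
\item A row vector $k\in\OO^2$ is \emph{primitive} if its entries are coprime. Such a vector extends to a basis of $\OO^2$.
\item $A^*$ is the conjugate transpose of $A$, and $\theta(\lambda)=\sum_{m\in\mathbb{Z}}\eu^{-\lambda m^2}$.
\end{itemize}

\section{Main Tools}\label{sec:tools}

\subsection{A Two-Dimensional Ozarow--Wyner Type Bound}
Poisson summation gives $\sum_m\eu^{-\lambda(m-a)^2}=\sqrt{\pi/\lambda}\sum_m\eu^{-\pi^2m^2/\lambda}\cos(2\pi ma)$. Hence the left side is at most $\theta(\lambda)$, and $\sqrt\lambda\,\theta(\lambda)$ is nondecreasing and at least $\sqrt\pi$. In place of the uniform constellations of~\cite{DTD} we use discrete Gaussian ones, whose shaping property is classical~\cite{KP}.

\begin{prop}\label{prop:dg}
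For each $r\in\mathbb{R}$ there is a zero-mean $\OO$-valued $T$ with $H(T)=[r]^+$ and $\E|T|^2\le f\eu^{2r/f}/(2\pi\eu)$.
\end{prop}
\begin{IEEEproof}
For $r\le0$ take $T=0$. For $r>0$ and $f=1$ let $\Pr[T=m]=\eu^{-\lambda m^2}/\theta(\lambda)$. The entropy is continuous in $\lambda$ with limits $\infty$ and $0$, so some $\lambda$ gives $H(T)=r$. With $v=\E T^2$,
\[
r=\lambda v+\ln\theta(\lambda)\ge\lambda v+\tfrac12\ln(\pi/\lambda)\ge\tfrac12\ln(2\pi\eu v).
\]
For $f=2$ take independent real and imaginary parts, each of entropy $r/2$.
\end{IEEEproof}

For $x>0$ define
\[
\psi(x)=\inf_{\lambda>0}\Big\{\frac{\lambda x}{2\pi\eu}+\ln\theta(\lambda)\Big\}.
\]
Let $T$ be $\OO$-valued and let $\hat T$ be a function of $Y$. The weights $\eu^{-\lambda|m-\hat T|^2}/\theta(\lambda)^f$, $m\in\OO$, sum to at most one. By Gibbs' inequality,
\begin{equation}\label{eq:gibbs}
\E|T-\hat T|^2\le\frac{fx}{2\pi\eu}\quad\Longrightarrow\quad H(T|Y)\le f\psi(x).
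\end{equation}
As in~\cite{OW}, a mean square error controls the equivocation. We apply this to two integer combinations in turn, an idea taken from successive integer forcing~\cite{OEN}.

\begin{prop}\label{prop:ow}
Let $T$ be an $\OO^2$-valued column vector and $\hat T$ a function of $Y$. Suppose that $\E(T-\hat T)(T-\hat T)^*\preceq\frac{f}{2\pi\eu}\Gamma$ with $\Gamma\succ0$. Then, for every primitive $k$,
\[
H(T|Y)\le f\psi(x_1)+f\psi(x_2),\qquad x_1=k\Gamma k^*,\quad x_2=\det\Gamma/x_1 .
\]
\end{prop}
\begin{IEEEproof}
Extend $k$ to a basis $(k,l)$, so that $H(T|Y)=H(kT|Y)+H(lT|kT,Y)$. Estimate $kT$ by $k\hat T$, and $lT$ by $l\hat T+c(kT-k\hat T)$. The Gram matrix of the basis has determinant $\det\Gamma$, so $\min_{c\in\F}(l-ck)\Gamma(l-ck)^*=x_2$. Now apply~\eqref{eq:gibbs} twice.
\end{IEEEproof}

We need two numerical facts about $\psi$. The function $\psi$ is nondecreasing. Substituting $\lambda=\nu/x$ shows that $\psi(x)-\frac12\ln x$ is nonincreasing. The choices $\lambda=2.25$ and $\lambda=4.6$ give
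\begin{equation}\label{eq:lin}
\psi(x)\le0.1915+0.13174\,x,\qquad\psi(x)\le0.01991+0.26933\,x .
\end{equation}
Thus $\psi(x)-\frac12\ln^+x$ is at most $\psi(1)<0.29$ for all $x$, and at most $0.11$ if $x\le1/3$ or $x\ge3$. It follows that
\begin{equation}\label{eq:skew}
\psi(x_1)+\psi(x_2)\le\tfrac12\ln\max(1,x_2,x_1x_2)+0.4\qquad\text{if }x_1\le x_2/9 .
\end{equation}
Next, bound $\psi(y)$ and $\psi(1/y)$ by the first and second inequality in~\eqref{eq:lin}, respectively. The sum of these bounds is convex in $y$ and is below $0.6965$ at $y=1$ and $y=3$. Since $\psi(\Delta y)\le\psi(y)+\frac12\ln^+\Delta$ for all $\Delta,y>0$, we get
\begin{equation}\label{eq:bal}
\psi(x_1)+\psi(x_2)\le\tfrac12\ln^+(x_1x_2)+0.6965\qquad\text{if }1/9\le x_1/x_2\le9 .
\end{equation}

\subsection{Discrete Inputs that Suit Both Receivers}
For two channels $\tilde Y_i=F_{i1}U_1+F_{i2}U_2+\tilde Z_i$ with standard Gaussian noise, and for $\Sc\subseteq\{1,2\}$, let
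\begin{align}
c_i(\Sc)&=\frac f2\ln\det\Big(I+\sum_{k\in\Sc}F_{ik}F_{ik}^*\Big),\notag\\
M_i(r)&=\min\big\{r_i,\ c_i(\{i\}),\ c_i(\{j\})+r_i-r_j,\ c_i(\{1,2\})-r_j\big\}.\label{eq:M}
\end{align}

\begin{prop}\label{prop:pair}
For any scalars $F_{ik}\in\F$ and any $r_1,r_2\ge0$, there are independent zero-mean discrete $U_1,U_2$ of finite entropy, with $\E|U_i|^2\le1$, such that for both $i$
\[
H(U_i)-H(U_1,U_2|\tilde Y_i)\ge M_i(r)-\eta,\qquad
\eta=\begin{cases}0.905,&\F=\mathbb{R},\\1.393,&\F=\mathbb{C}.\end{cases}
\]
\end{prop}
\begin{IEEEproof}
For a real parameter $t$ put
\[
(N_1,N_2)=\begin{cases}(\eu^{r_1+t/2},\ \eu^{r_2-t/2}),&\F=\mathbb{R},\\(\eu^{r_1/2+\mathrm{i}t},\ \eu^{r_2/2}),&\F=\mathbb{C},\end{cases}
\qquad r_i'=f\ln|N_i| .
\]
Take independent $T_1,T_2$ from Proposition~\ref{prop:dg} with parameters $r_1',r_2'$, and let $U_i=\sqrt{2\pi\eu/f}\;T_i/N_i$. Then $\E|U_i|^2\le1$ and $H(U_i)\ge r_i'$.

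Fix a receiver $i$. Write $h=(\alpha,\beta)=(F_{i1},F_{i2})$ and $\sigma^2=1+|\alpha|^2+|\beta|^2$. Since $\E UU^*\preceq I$, the estimate $h^*\tilde Y_i/\sigma^2$ of $U=(U_1,U_2)^{\mathsf T}$ has error matrix at most $I-h^*h/\sigma^2$. So Proposition~\ref{prop:ow} applies with
\begin{equation}\label{eq:Gamma}
\Gamma=N\Big(I-\frac{h^*h}{\sigma^2}\Big)N^*,\qquad N=\mathrm{diag}(N_1,N_2),\qquad\Delta:=\sqrt{\det\Gamma}=\frac{|N_1N_2|}{\sigma}.
\end{equation}
Appendix~\ref{app:t} shows that there is a $t$, with $|t|\le5/12$ if $\F=\mathbb{R}$, such that at \emph{both} receivers
\begin{equation}\label{eq:good}
k\Gamma k^*\ge\Delta/3\quad\text{for all }k\in\OO^2\text{ with }k_1k_2\ne0 .
\end{equation}
Fix this $t$. Note that $\frac f2\ln(x_1x_2)=f\ln\Delta=r_1'+r_2'-c_i(\{1,2\})$ for every primitive $k$.

\emph{Case 1: $k\Gamma k^*<\Delta/3$ for $k=(1,0)$ or $k=(0,1)$.} For this $k$ we have $x_1\le x_2/9$. If $k=(1,0)$, then $x_2=|N_2|^2/(1+|\beta|^2)$, so $\frac f2\ln x_2=r_2'-c_i(\{2\})$. If $k=(0,1)$, then $\frac f2\ln x_2=r_1'-c_i(\{1\})$. By~\eqref{eq:skew},
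\[
H(U_i)-H(U_1,U_2|\tilde Y_i)\ge M_i(r')-0.4f .
\]

\emph{Case 2: otherwise.} Now $k\Gamma k^*\ge\Delta/3$ for every $k\ne0$. A minimizing $k$ is primitive. It satisfies $k\Gamma k^*\le\sqrt2\,\Delta$, because the Hermite constants in real dimensions two and four are $2/\sqrt3$ and $\sqrt2$. By~\eqref{eq:bal},
\[
H(U_i)-H(U_1,U_2|\tilde Y_i)\ge\min\{r_i',\ c_i(\{1,2\})-r_j'\}-0.6965f .
\]

If $\F=\mathbb{C}$, then $r'=r$ and the loss relative to $M_i(r)$ is at most $1.393$. If $\F=\mathbb{R}$, it is at most $\max(0.4+|t|,\ 0.6965+|t|/2)<0.905$.
\end{IEEEproof}

\subsection{Entropy Bounds for Sums of Dilates}
This subsection is used only in Section~\ref{sec:three}. All variables in it are real, independent and of finite variance, and $Z,Z'\sim\mathcal{N}(0,1)$. Define
\[
\II(V)=h(V+Z)-h(Z),\qquad\delta(U,V)=\II(U+V)-\II(V)=I(U;U+V+Z)\ge0 .
\]
We use the following standard facts.
\begin{itemize}
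\item[(P1)] $\II(V)\le\II(cV)\le\II(V)+\ln|c|$ for $|c|\ge1$. This follows from data processing and $h(cV+Z)\le h(cV+cZ)$.
\item[(P2)] $\delta(cU,cV)$ is nondecreasing in $|c|$, and $\delta(U,V+W)\le\delta(U,V)$. Both follow from data processing. The second is the Kaimanovich--Vershik inequality~\cite{KaV}.
\item[(P3)] $\delta(U,V)\le\delta(U,W)+\delta(W,V)$. Indeed, $\II(U+V)\le\II(U+W+V)\le\delta(U,W)+\II(W+V)$.
\item[(P4)] $\II(cU+V)\le\II(U)+\frac12\ln(1+c^2+\mathrm{Var}\,V)$. Indeed, for $Y=cU+V+Z$ we have $h(Y)=I(Y;U+Z')+h(Y|U+Z')\le\II(U)+h(V+Z-cZ')$.
\end{itemize}

\begin{prop}\label{prop:dilate}
Let $V,V'$ be i.i.d., let $|\mu|>1$, and let $\epsilon=\II(\mu V+V')-\II(V)$. If $\epsilon\le\frac14\ln|\mu|$, then
\[
\II(V)\le24\epsilon+384\epsilon^2 .
\]
\end{prop}
\begin{IEEEproof}
See Appendix~\ref{app:dilate}.
\end{IEEEproof}

\begin{rem}
The proof follows the principle of Hochman's inverse theorem~\cite{Hoch}: a law whose entropy barely grows under self-convolution is nearly uniform or nearly atomic at most scales. We need this with explicit constants, and prove it in that form in~\eqref{eq:doubling}. A similar square-root law is known for sums of transcendental dilates of finite sets~\cite{CL}.
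\end{rem}

\section{An Inner Bound with Mixed Inputs and a Matching Outer Bound}\label{sec:bounds}
Given covariance matrices $Q_1,Q_2$, define
\begin{align*}
P_i&=Q_i-Q_iH_{ji}^*(I+H_{ji}Q_iH_{ji}^*)^{-1}H_{ji}Q_i,&
B_i&=I+\sum_{k=1}^2H_{ik}P_kH_{ik}^*,\\
F_{ik}&=B_i^{-1/2}H_{ik}(Q_k-P_k)^{1/2},&
b_i&=\frac f2\ln\det B_i .
\end{align*}
Here $0\preceq P_i\preceq Q_i$ is the private covariance of Telatar and Tse~\cite{TT}. Let $c_i$ and $M_i$ be given by~\eqref{eq:M} for these $F_{ik}$. Then
\begin{equation}\label{eq:bc}
b_i+c_i(\Sc)=\frac f2\ln\det\Big(I+\sum_{k\in\Sc}H_{ik}Q_kH_{ik}^*+\sum_{k\notin\Sc}H_{ik}P_kH_{ik}^*\Big).
\end{equation}
Following~\cite{DTD}, we use the mixed inputs
\begin{equation}\label{eq:mixed}
X_i=(Q_i-P_i)^{1/2}U_i+X_{iG},\qquad X_{iG}\sim\mathcal{N}(0,P_i),
\end{equation}
where $U_i$ is discrete with finite entropy and second moment, and all four components are independent. The whitened output $\tilde Y_i=B_i^{-1/2}Y_i$ then has the form $F_{i1}U_1+F_{i2}U_2+\tilde Z_i$.

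\begin{prop}\label{prop:inner}
The inputs~\eqref{eq:mixed} satisfy
\[
I(X_i;Y_i)\ge b_i+H(U_i)-H(U_1,U_2|\tilde Y_i)-\frac{fm_i}2\ln2 .
\]
\end{prop}
\begin{IEEEproof}
We have
\begin{align*}
h(Y_i)-h(Z_i)&=b_i+H(U_1)+H(U_2)-H(U_1,U_2|\tilde Y_i),\\
h(Y_i|X_i)-h(Z_i)&\le H(U_j)+\tfrac f2\ln\det(I+H_{ij}P_jH_{ij}^*).
\end{align*}
With $K=H_{ij}Q_jH_{ij}^*$ we have $H_{ij}P_jH_{ij}^*=K(I+K)^{-1}\preceq I$. Subtract the two lines.
\end{IEEEproof}

The next statement is a relaxed, parametric form of the outer bound of~\cite{ETW,TT}. Its parameter $r_i$ is the information about user $i$ carried by the cross link, and it will set the entropy of $U_i$.

\begin{prop}\label{prop:outer}
If $(R_1,R_2)\in\mathcal{C}$, there exist $Q_i\succeq0$ with $\mathrm{tr}\,Q_i\le1$ and $r_1,r_2\ge0$ such that $R_i\le b_i+M_i(r)$ for both $i$.
\end{prop}
\begin{IEEEproof}
Take a code of length $n$. Subtract the means of the inputs, which changes no mutual information, and let $Q_i$ be the time-averaged covariance of $X_i^n$. Let $S_i=H_{ji}X_i+Z_j'$, where $Z_j'$ is an independent copy of $Z_j$, and put $r_i=\frac1nI(X_i^n;S_i^n)$. Then
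\[
h(Y_i^n|X_i^n)=h(Y_i^n|X_i^n,S_i^n)=nr_j+h(Z_i^n).
\]
Give receiver $i$ the side information $(S_i^n,X_j^n)$, or $X_j^n$, or $S_i^n$, or nothing. This shows that $I(X_i^n;Y_i^n)+h(Z_i^n)$ is at most each of
\[
nr_i+h(Y_i^n|S_i^n,X_j^n),\quad h(Y_i^n|X_j^n),\quad n(r_i-r_j)+h(Y_i^n|S_i^n),\quad h(Y_i^n)-nr_j .
\]
The symbolwise estimate $Q_iH_{ji}^*(I+H_{ji}Q_iH_{ji}^*)^{-1}S_i$ of $X_i$ has time-averaged error covariance $P_i$, and its error is independent of $(X_j^n,Z_i^n)$. In each entropy, subtract from $Y_i$ the known or estimated signals. Then apply the Gaussian maximum entropy bound, the concavity of $\ln\det$, and~\eqref{eq:bc}. The four entropies exceed $h(Z_i^n)$ by at most $n(b_i+c_i(\Sc))$, with $\Sc=\emptyset,\{i\},\{j\},\{1,2\}$ respectively.

Hence $\frac1nI(X_i^n;Y_i^n)\le b_i+M_i(r)$. The parameters $(Q_1,Q_2,r_1,r_2)$ lie in a compact set that depends only on the channel, and the bound is continuous in them. Fano's inequality and a convergent subsequence finish the proof.
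\end{IEEEproof}

\section{Scalar Capacity Region to within a Constant Gap}\label{sec:scalar}
We can now state the main theorem.

\begin{thm}\label{thm:main}
For every scalar two-user G-IC, TINnoTS is within the following gap per user of the capacity region.
\begin{itemize}
\item Arbitrary real gains: $\gap\le1.81$~bits.
\item Arbitrary complex gains: $\gap\le3.01$~bits per complex channel use.
\item Real strong interference, $h_{ij}^2\ge h_{jj}^2$ for both $i$: $\gap\le1.31$~bits.
\item Real very strong interference, $h_{ij}^2\ge h_{jj}^2(1+h_{ii}^2)$ for both $i$: $\gap\le0.84$~bits.
\end{itemize}
\end{thm}

It may help to see first why the outage set disappears. In~\cite{DTD} the target rates fix the spacings of the two constellations, and one discards the gains for which the two received lattices nearly coincide at some small integer relation. Here the ratio of the spacings is tuned to the gains through $t$. Each receiver forbids a family of intervals of $t$. These intervals are so well separated that two families cannot cover a long range.

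\begin{IEEEproof}
We take the cases in order.

\subsection{Arbitrary gains}
\paragraph*{Outer Bound} Given $(R_1,R_2)\in\mathcal{C}$, take $Q_i\in[0,1]$ and $r_i\ge0$ from Proposition~\ref{prop:outer}.

\paragraph*{Inner Bound} Use~\eqref{eq:mixed} with $U_1,U_2$ from Proposition~\ref{prop:pair}. Then $\E|X_i|^2\le Q_i\le1$, and Proposition~\ref{prop:inner} gives
\[
I(X_i;Y_i)\ge b_i+M_i(r)-\eta-\tfrac f2\ln2\ge R_i-\eta-\tfrac f2\ln2 .
\]

\paragraph*{Gap} In bits, the loss is $0.905/\ln2+1/2<1.81$ for $\F=\mathbb{R}$ and $1.393/\ln2+1<3.01$ for $\F=\mathbb{C}$.

\subsection{Strong interference}
\paragraph*{Outer Bound} Define $c_i$ and $M_i$ with $F_{ik}=h_{ik}$. The capacity region consists of the pairs with $R_i\le c_i(\{i\})$ and $R_1+R_2\le c_i(\{1,2\})$ for both $i$~\cite{HK,Sato}. Also $c_i(\{j\})\ge c_j(\{j\})\ge R_j$. So $r=(R_1,R_2)$ gives $M_i(r)=R_i$.

\paragraph*{Inner Bound and Gap} Take $X_i=U_i$ from Proposition~\ref{prop:pair}. Then $I(X_i;Y_i)\ge H(U_i)-H(U_1,U_2|Y_i)\ge R_i-0.905$, a loss below $1.31$~bits.

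\subsection{Very strong interference}
\paragraph*{Outer Bound} The single-user bounds give $R_i\le r_i:=\frac12\ln(1+h_{ii}^2)$.

\paragraph*{Inner Bound and Gap} Take $X_i=U_i$ as in the proof of Proposition~\ref{prop:pair}, with $F_{ik}=h_{ik}$ and $t=0$. At receiver $i$ apply Proposition~\ref{prop:ow} with $k$ the $j$th unit vector. By~\eqref{eq:Gamma},
\[
x_1=\frac{(1+h_{jj}^2)(1+h_{ii}^2)}{1+h_{ii}^2+h_{ij}^2}\le1,\qquad x_2=1 .
\]
The loss is at most $2\psi(1)<0.58$ nats, which is below $0.84$~bits.
\end{IEEEproof}

\begin{rem}[Finite constellations]\label{rem:finite}
The inputs can be taken finitely supported at an arbitrarily small extra cost. Replace $X_i$ by its conditional expectation on finer and finer finite partitions. This does not increase the power, and it converges in $L^2$. Moreover, $h(W+Z)$ is continuous under $L^2$ convergence of $W$. Lower semicontinuity follows from that of $I(W;W+Z)$. Upper semicontinuity follows from lower semicontinuity of the divergence from a fixed Gaussian law, since second moments converge.
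\end{rem}

\section{Gap for Multi-Antenna Channels}\label{sec:mimo}

\begin{thm}\label{thm:mimo}
For every real or complex two-user G-IC, with any numbers of transmit antennas and any channel matrices, TINnoTS is within
\[
\gap_i=5+\frac{fm_i}{2}\log_2\eu\ \text{ bits}
\]
of the capacity region.
\end{thm}
\begin{IEEEproof}
\paragraph*{Outer Bound} Take $Q_i$ and $r_i$ from Proposition~\ref{prop:outer}, and put
\[
\bar M_i=M_i(r)+r_j=\min_{\Sc}\Big\{c_i(\Sc)+\sum_{k\notin\Sc}r_k\Big\}.
\]

\paragraph*{Inner Bound} For each user $k$, independently draw $N_k=\lfloor\eu^{r_k}\rfloor$ i.i.d.\ standard Gaussian vectors, and let $U_k$ be uniform on them. For fixed constellations let $W_i=F_{i1}U_1+F_{i2}U_2$, let $W_i'$ be an independent copy, and put $\Phi_i=\E\exp(-f\|W_i-W_i'\|^2/4)$. If $p$ is the density of $\tilde Y_i$, Jensen's inequality gives $h(\tilde Y_i)\ge-\ln\int p^2$, a bound also used in~\cite{DTD}. Evaluating the Gaussian integral yields
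\begin{equation}\label{eq:renyi}
I(U_1,U_2;\tilde Y_i)\ge-\ln\Phi_i-\frac{fm_i}2\ln\frac\eu2 .
\end{equation}
Now average over the constellations. Let $\Sc$ be the set of users whose indices differ in $W_i$ and $W_i'$. Given $\Sc$, the difference $W_i-W_i'$ is centered Gaussian with covariance $2\sum_{k\in\Sc}F_{ik}F_{ik}^*$. Therefore
\[
\E\Phi_i=\sum_{\Sc}\eu^{-c_i(\Sc)}\prod_{k\in\Sc}\Big(1-\frac1{N_k}\Big)\prod_{k\notin\Sc}\frac1{N_k}
\le\eu^{-\bar M_i}\prod_{k=1}^2\Big(1-\frac1{N_k}+\frac{\eu^{r_k}}{N_k}\Big)\le4\eu^{-\bar M_i}.
\]
The power of $X_k$ in~\eqref{eq:mixed} is a convex function of the Gaussian constellation points, with mean $\mathrm{tr}\,Q_k\le1$. A convex function of a Gaussian vector is at most its mean with probability at least $1/2$~\cite{Kw}. So both power constraints hold with probability at least $1/4$. Conditioned on this event, $\sum_i\eu^{\bar M_i}\Phi_i$ has mean at most $32$. Hence some admissible pair of constellations has $\Phi_i\le32\,\eu^{-\bar M_i}$ for both $i$. Fix such a pair.

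\paragraph*{Gap} We have $H(U_i)-H(U_1,U_2|\tilde Y_i)=I(U_1,U_2;\tilde Y_i)-H(U_j)$ and $H(U_j)\le r_j$. So~\eqref{eq:renyi} and Proposition~\ref{prop:inner} give $I(X_i;Y_i)\ge R_i-\ln32-fm_i/2$.
\end{IEEEproof}

\section{TINnoTS has an Unbounded Gap for Three Users}\label{sec:three}
We now turn to the real scalar channel $Y_i=\sum_{k=1}^3h_{ik}X_k+Z_i$, $i\in\{1,2,3\}$, with unit powers and unit noise. For $s\ge1$ put $L=200s^2$, $A=\eu^L$, $\Lambda=\eu^s$, and
\[
(g_{ik})=\begin{pmatrix}A^2&A&\Lambda A\\A^2&\Lambda A^3&\Lambda^2A^2\\A&A&\Lambda^2A^3\end{pmatrix}.
\]

\begin{thm}\label{thm:three}
There is an $s_0$ such that the following holds for all $s\ge s_0$ and all real gains with $g_{ik}\le|h_{ik}|\le2g_{ik}$. There is a triple $R^\star\in\mathcal{R}^{\rm TIN+TS}\subseteq\mathcal{C}$ such that every choice of independent inputs with $\E X_k^2\le1$ has
\[
I(X_i;Y_i)<R_i^\star-s/30\quad\text{for some }i .
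\]
With $\mathsf{SNR}=\max h_{ik}^2$, the gap of TINnoTS is therefore $\Omega(\sqrt{\log\mathsf{SNR}})$.
\end{thm}

The idea is that near $R^\star$ the interference must be aligned at all three receivers. Following the alignments around the cycle returns to the same input, dilated by about $\Lambda$. By Proposition~\ref{prop:dilate} this costs a fixed fraction of $s$. Time sharing pays for the dilation only part of the time.

\begin{IEEEproof}
All implied constants are absolute, and $\asymp$ compares magnitudes. Write $I_i=I(X_i;Y_i)$ and define
\begin{gather*}
a=\frac{h_{21}}{h_{31}}\asymp A,\qquad b=\frac{h_{12}}{h_{32}}\asymp1,\qquad\mu=\frac{h_{12}h_{23}h_{31}}{h_{13}h_{21}h_{32}}\asymp\Lambda,\\
W_1=h_{31}X_1,\qquad W_2=h_{32}X_2,\qquad W_3=h_{23}X_3/a .
\end{gather*}
The channel becomes
\begin{align*}
Y_1&=d_1W_1+b(W_2+W_3/\mu)+Z_1,&d_1&\asymp A,\\
Y_2&=d_2W_2+a(W_1+W_3)+Z_2,&d_2&\asymp\Lambda A^2,\\
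Y_3&=d_3W_3+W_1+W_2+Z_3,&d_3&\asymp A^2 .
\end{align*}
The power constraints force the root mean squares of $W_1,W_2,W_3$ to be $O(A)$, $O(A)$, $O(\Lambda^2A)$. Conversely, they hold if these are at most $A$, $A$, $\Lambda^2A/2$. By~\eqref{eq:gibbs}, an integer variable that can be estimated with mean square error $O(1)$ has equivocation $O(1)$.

\paragraph*{Inner Bound with Time Sharing}
First take $W_1,W_2\sim\mathcal{N}(0,1)$ and $W_3=W_0+\Lambda AT/4$. Here $W_0\sim\mathcal{N}(0,1)$, and $T$ is independent and uniform on $\{1,\dots,\lfloor\Lambda\rfloor\}$. At the three receivers the coefficient of $T$ has order $A$, $\Lambda A^2$, $\Lambda A^3$. The remaining terms have root mean square $O(A)$, $O(\Lambda A^2)$, $O(A^2)$. So $H(T|Y_i)=O(1)$ for each $i$. Given $T$, all signals are Gaussian. Since $I_i\ge I(X_i;Y_i|T)-H(T|Y_i)$ for $i=1,2$, and $I_3=I(T;Y_3)+I(X_3;Y_3|T)$, we get
\begin{equation}\label{eq:ptB}
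(I_1,I_2,I_3)\ge(L,\ L+s,\ 2L+s)-O(1).
\end{equation}

Next take $W_1,W_3$ uniform on $\{1,\dots,\lfloor A\rfloor\}$ and $X_2\sim\mathcal{N}(0,1)$. The interference at receivers 1 and 3 has root mean square $O(A)$, so $H(W_1|Y_1)$ and $H(W_3|Y_3)$ are $O(1)$. Also $I_2\ge\II(h_{22}X_2)-H(W_1+W_3)$, and $H(W_1+W_3)\le L+\ln2$. Hence
\begin{equation}\label{eq:ptA}
(I_1,I_2,I_3)\ge(L,\ 2L+s,\ L)-O(1).
\end{equation}
Use~\eqref{eq:ptA} for $1/8$ of the time and~\eqref{eq:ptB} otherwise. The resulting $R^\star$ satisfies
\begin{equation}\label{eq:star}
R_1^\star+R_2^\star+R_3^\star\ge4L+2s-\frac s8-O(1),\qquad R_1^\star+R_2^\star\ge2L+\frac L8+s-O(1).
\end{equation}

\paragraph*{Outer Bound for TINnoTS}
Let the inputs be arbitrary and $s$ large, so that $|a|,|\mu|>1$. Put $V=W_2/\mu$, let $V'$ be an independent copy, and let $\epsilon=\II(\mu V+V')-\II(V)$. Let $\Theta=\lfloor W_3/(\Lambda A)\rfloor$, which has finite variance and hence finite entropy. We write $\II(\cdot|\Theta)$ for the average of $\II$ over the conditional laws. The bounds below refine the cyclic genie argument of~\cite{ETW,Geng}.

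At receiver 1, independence gives $I_1\le I(X_1;Y_1|\Theta)$. Given any value of $\Theta$, the interference has variance $O(A^2)$. By (P4) and (P1),
\begin{equation}\label{eq:r1}
I_1\le\II(W_1)+L-\II(W_2+W_3/\mu\,|\,\Theta)+O(1).
\end{equation}
At receiver 2, the coefficient of $V$ and the root mean square of the interference are $O(\Lambda^2A^2)$. By (P4),
\begin{align}
I_2&\le\II(V)+2L+2s-\II(aW_1+aW_3)+O(1)\label{eq:r2a}\\
&\le\II(V)+2L+2s-H(\Theta)-\II(aW_1+aW_3\,|\,\Theta)+O(1).\label{eq:r2}
\end{align}
The second line holds because $(aW_1+aW_3+Z)/(a\Lambda A)$ estimates $\Theta$ with mean square error $O(1)$. At receiver 3, apply (P4) with $U=aW_3$, and use $\II(aW_3)\le H(\Theta)+\II(aW_3|\Theta)$:
\begin{equation}\label{eq:r3}
I_3\le H(\Theta)+\II(aW_3|\Theta)+L-\II(W_1+W_2)+O(1).
\end{equation}
Let $\tilde W$ have the conditional law of $W_3$ given a value of $\Theta$. Adding~\eqref{eq:r1},~\eqref{eq:r2} and~\eqref{eq:r3} gives $I_1+I_2+I_3\le4L+2s-\E_\Theta[\Xi]+O(1)$, where
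\[
\Xi=\delta(W_2,W_1)+\delta(aW_1,a\tilde W)+\II(W_2+\tilde W/\mu)-\II(V).
\]
By (P2) and (P3),
\[
\delta(V',\tilde W/\mu)\le\delta(W_2,\tilde W)\le\delta(W_2,W_1)+\delta(aW_1,a\tilde W).
\]
By $\delta\ge0$ and (P2),
\[
\II(\mu V+V')\le\II(W_2+V'+\tilde W/\mu)\le\II(W_2+\tilde W/\mu)+\delta(V',\tilde W/\mu).
\]
Thus $\Xi\ge\epsilon$ for every value of $\Theta$, and
\begin{equation}\label{eq:sum}
I_1+I_2+I_3\le4L+2s-\epsilon+O(1).
\end{equation}
Moreover, $I_1\le\II(d_1W_1)\le\II(aW_1+aW_3)+O(1)$. With~\eqref{eq:r2a} this gives
\begin{equation}\label{eq:pairsum}
I_1+I_2\le\II(V)+2L+2s+O(1).
\end{equation}

\paragraph*{Gap}
Suppose that $I_i\ge R_i^\star-s/30$ for all $i$. By~\eqref{eq:star} and~\eqref{eq:sum}, $\epsilon\le s/8+s/10+O(1)$. For large $s$ this is below both $s/4$ and $\frac14\ln|\mu|$. Proposition~\ref{prop:dilate} then gives $\II(V)\le24s^2+6s$. But~\eqref{eq:star} and~\eqref{eq:pairsum} give $\II(V)\ge L/8-O(s)=25s^2-O(s)$, a contradiction for large $s$.
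\end{IEEEproof}

Adding isolated links extends Theorem~\ref{thm:three} to any larger number of users.

\section{Conclusion}\label{sec:concl}
With two users, one product input distribution and single-user decoding reach any point of the capacity region to within a constant, for all gains and antenna configurations. With three users this fails. We do not claim that our constants are optimal. In very weak interference the known $1/2$-bit gap of Gaussian inputs is smaller. It remains open whether $\sqrt{\log\mathsf{SNR}}$ is the worst-case order for three users, and whether $\mathcal{R}^{\rm TIN+TS}$ has a bounded gap there.

\appendices

\section{Proof of~\eqref{eq:good}}\label{app:t}
The argument is in the spirit of Newhouse's gap lemma~\cite{New}. It suffices to treat primitive $k$ with $k_1k_2\ne0$, up to multiplication by units. Fix a receiver. By~\eqref{eq:Gamma},
\[
q_k(t):=\frac{k\Gamma k^*}{\Delta}
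=\frac{|k_1N_1|^2(1+|\beta|^2)+|k_2N_2|^2(1+|\alpha|^2)-2\,\mathrm{Re}\big(k_1N_1\bar\alpha\beta\,\overline{k_2N_2}\big)}{\sigma|N_1N_2|}.
\]
The form $\Gamma/\Delta$ has determinant one. So for non-proportional $k,l\in\OO^2$,
\begin{equation}\label{eq:gram}
q_k(t)\,q_l(t)\ge|k_1l_2-k_2l_1|^2\ge1 .
\end{equation}
Put $p=|k_1k_2|\ge1$, $\kappa=|\alpha\beta|/\sigma$ and $w=\sqrt{1+\kappa^2}$, so that $(1+|\alpha|^2)(1+|\beta|^2)=\sigma^2w^2$. The AM--GM inequality gives $q_k\ge2p(w-\kappa)$. Hence only finitely many $k$ have $q_k<1/3$ somewhere.

Call the components of the sets $\{t:q_k(t)<1/3\}$ the \emph{bad intervals} of the receiver. Call $t$ \emph{good} for the receiver if it lies in none of them.

\emph{Claim: each bad interval has the form $J=(t_k-\tau,t_k+\tau)$, and every point of $[t_k-3\tau,t_k+3\tau]\setminus J$ is good for that receiver.}

By~\eqref{eq:gram}, it is enough to show that $q_k\le3$ on the larger interval, and that this interval meets no other bad interval of the same $k$.

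\paragraph*{Complex case} Here
\[
q_k(t)=a_k-b_k\cos(t-t_k)=(a_k-b_k)+2b_k\sin^2\frac{t-t_k}2,
\]
with $a_k\ge2pw$ and $b_k=2p\kappa<a_k$. The bad intervals of $k$, if any, are the $2\pi$-translates of one interval, with $\cos\tau=(a_k-\frac13)/b_k\ge5/6$. So $\tau<1$, and the tripled interval meets no other translate. For $|u|\le3\tau$ we have $|\sin(u/2)|\le3|\sin(u/6)|\le3\sin(\tau/2)$. Thus $q_k(t_k+u)\le9q_k(t_k+\tau)=3$.

\paragraph*{Real case} If $k_1k_2\alpha\beta\le0$, then $q_k\ge2$. Otherwise $q_k(t)=2p\,[w\cosh(t-t_k)-\kappa]$ for some $t_k$, so $k$ has at most one bad interval. Its half-length satisfies
\[
\cosh\tau=\frac{\kappa+1/(6p)}{w}\le\sqrt{1+\frac1{36p^2}}
\]
by the Cauchy--Schwarz inequality. Hence
\begin{equation}\label{eq:len}
|J|=2\tau\le2\sinh\tau\le\frac1{3p}.
\end{equation}
Let $u=\cosh\tau-1$. Then $wu\le1/6$ and $\cosh3\tau=1+9u+12u^2+4u^3$. Also
\[
w(12u^2+4u^3)\le\frac{13}{36w}\le\frac8{w+\kappa}=8(w-\kappa).
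\]
This rearranges to $w\cosh3\tau-\kappa\le9(w\cosh\tau-\kappa)$, so $q_k\le3$ on the tripled interval. The claim follows.

\paragraph*{Both receivers} If $t=0$ is good for both receivers, we are done. Otherwise let $C$ be the component containing $0$ of the union of the bad intervals of both receivers. Only finitely many lengths occur, so $C$ contains a longest bad interval $J$. Say it belongs to receiver 1.

By the claim, the right endpoint of $J$ is good for receiver 1. If it is not good for receiver 2, it lies in a bad interval $J'\subseteq C$ of receiver 2, and $|J'|\le|J|$. The right endpoint of $J'$ is then good for receiver 2 by the claim for $J'$, and good for receiver 1 by the claim for $J$. The same holds on the left. So $C$ is the union of $J$ and at most two distinct bad intervals of receiver 2, and its endpoints are good for both receivers. This settles the complex case.

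In the real case each receiver has at most one bad interval with $p=1$, because at most one of $(1,1)$ and $(1,-1)$ has $k_1k_2\alpha\beta>0$. By~\eqref{eq:len}, $|C|\le\frac13+\frac13+\frac16=\frac56$. Hence one endpoint of $C$ has $|t|\le5/12$.

\section{Proof of Proposition~\ref{prop:dilate}}\label{app:dilate}
For $u\in\mathbb{R}$ let
\[
D_V(u)=\E\big(Z-\E[Z\,|\,V+\eu^uZ]\big)^2\in[0,1].
\]
Then $\eu^{2u}D_V(u)$ is the minimum mean square error (MMSE) of $V$ given $V+\eu^uZ$. It is continuous and nondecreasing in $u$. The I-MMSE identity~\cite{GSV} states that the derivative of $\II(\sqrt\rho\,V)$ in $\rho$ is half the MMSE of $V$ given $\sqrt\rho\,V+Z$. With $\rho=\eu^{-2u}$ it gives
\begin{equation}\label{eq:immse}
\II(\eu^{-u}V)=\int_u^\infty D_V(v)\,dv .
\end{equation}

\subsection{Growth at a single scale}
Fix $u$, and let $d=D_V(u-\frac12\ln\frac43)$. We show that
\begin{equation}\label{eq:scale}
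D_{V+V'}(u)\ge\frac{6d}{5+d}\ge d+\frac{d(1-d)}6 .
\end{equation}
We may assume $d>0$. Write $V_+=V$, $V_-=V'$ and $Y=V+V'+\eu^uZ$. The variables $G_\pm=(\sqrt3\,Z\pm Z')/2$ are standard Gaussian with correlation $1/2$. Define
\[
\xi_\pm=G_\pm-\E\Big[G_\pm\,\Big|\,V_\pm+\tfrac{\sqrt3}2\eu^uG_\pm\Big],
\]
so that $\E\xi_\pm^2=\E[G_\pm\xi_\pm]=d$. The difference $Z-\frac{\sqrt3}2G_\pm$ is independent of $G_\pm$. Hence $Y$ equals $V_\pm+\frac{\sqrt3}2\eu^uG_\pm$ plus a term independent of $(V_\pm,G_\pm)$. It follows that $\E[\xi_\pm|Y]=0$ and $\E[Z\xi_\pm]=\frac{\sqrt3}2d$.

Let $\varphi(g)=\E[\xi_+|G_+=g]$. Given $(Z,Z')$, the variables $\xi_+$ and $\xi_-$ are independent, so $\E[\xi_+\xi_-]=\E[\varphi(G_+)\varphi(G_-)]$. The coefficients of $\varphi$ in the orthonormal Hermite basis satisfy $\varphi_0=0$, $\varphi_1=d$ and $\sum_n\varphi_n^2\le d$. By Mehler's formula,
\[
\E[\xi_+\xi_-]=\sum_n2^{-n}\varphi_n^2\le\frac{d^2}2+\frac{d-d^2}4 .
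\]
So $\E(\xi_++\xi_-)^2\le d(5+d)/2$. The Cauchy--Schwarz inequality now gives
\[
3d^2=\Big(\E\big[(Z-\E[Z|Y])(\xi_++\xi_-)\big]\Big)^2\le D_{V+V'}(u)\,\frac{d(5+d)}2,
\]
which proves~\eqref{eq:scale}. Write $D=D_V$. Integrating~\eqref{eq:scale} over $u\ge0$ and using~\eqref{eq:immse} yields
\begin{equation}\label{eq:doubling}
\II(V+V')-\II(V)\ge\frac16\int_0^\infty D(1-D).
\end{equation}

\subsection{Counting scales}
We have $\delta(\mu V,V')=\epsilon$. By (P1), $\delta(V',\mu V)=\II(\mu V+V')-\II(\mu V)\le\epsilon$. Since $\delta$ depends only on the two laws, (P3) gives $\delta(V,V')\le2\epsilon$. By~\eqref{eq:doubling},
\begin{equation}\label{eq:budget}
\int_0^\infty D(1-D)\le12\epsilon .
\end{equation}
Let $\ell=\ln|\mu|$. For $u\ge0$, equation~\eqref{eq:immse} and (P2) give
\[
\int_{u-\ell}^uD=\II(\eu^{-u}\mu V)-\II(\eu^{-u}V)\le\delta(\eu^{-u}\mu V,\eu^{-u}V')\le\epsilon .
\]
So $D$ has integral at most $\epsilon$ on each window $[n\ell,(n+1)\ell]$, $n\ge0$. Since $\epsilon\le\ell/4$, each window contains a point where $D\le1/4$.

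Call a window \emph{heavy} if $D>1/2$ somewhere in it. On the other windows $D\le2D(1-D)$, so by~\eqref{eq:budget} they contribute at most $24\epsilon$ to $\II(V)=\int_0^\infty D$.

The union of a heavy window and its successor contains an interval on which $D$ passes from $1/2$ to $1/4$ and stays between these values. Because $\eu^{2u}D(u)$ is nondecreasing, this interval has length at least $\frac12\ln2$. It therefore contributes at least $\frac3{32}\ln2>\frac1{16}$ to the integral in~\eqref{eq:budget}. Each window lies in at most two such unions. So there are at most $2\cdot16\cdot12\epsilon=384\epsilon$ heavy windows, and each contributes at most $\epsilon$ to $\II(V)$. Altogether $\II(V)\le24\epsilon+384\epsilon^2$.

\end{document}
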